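\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\div{\mathrm{div}}
\def\u{\mathfrak{u}}
\def\l{\langle}
\def\r{\rangle}
\def\M{\mathfrak{M}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\Tb{\bar{\mathcal{T}}}

\begin{document}

\title[A short proof of the compressible Euler limit]{A short proof of the compressible Euler limit from the Boltzmann equation with complete diffusive boundary condition in half-space}
\author{Claude}
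\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Luo and Tang on the Hilbert expansion, with viscous and Knudsen layers, for the hard sphere Boltzmann equation in a half-space with diffuse reflection. Symmetry in the normal velocity yields both the Prandtl system and the solvability of the Knudsen layer problem. The $L^\infty$ bound on the remainder follows from one $L^4$ dispersion inequality. The only kinetic estimates quoted are Grad's classical bounds on the linearized collision operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boltzmann equation with complete diffusive boundary condition}

A hard sphere gas with Knudsen number $\eps$ in $\R^3_+=\{x_3>0\}$ is described by
\begin{equation}\label{BE}
\p_tF_\eps+v\cdot\nabla_xF_\eps=\tfrac1\eps B(F_\eps,F_\eps),\qquad F_\eps|_{t=0}=F^{in}_\eps\ge0 .
\end{equation}
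Here $B(F,G)=B^+(F,G)-\nu(F)G$, where
\begin{gather*}
B^+(F,G)=\iint_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\,F(v_*')G(v')\d\omega\d v_*,\qquad
\nu(F)=2\pi\int_{\R^3}|v-v_*|F(v_*)\d v_*,\\
v'=v-[(v-v_*)\cdot\omega]\omega,\qquad v_*'=v_*+[(v-v_*)\cdot\omega]\omega .
\end{gather*}
The wall has temperature $T_w$ and tangential velocity $u_w$, and it re-emits every particle diffusely. That is, for $x_3=0$ and $v_3>0$,
\begin{equation}\label{BC}
F_\eps=M_w\int_{v_3'<0}|v_3'|F_\eps(v')\d v',\qquad M_w=\frac1{2\pi T_w^2}\exp\Big(-\frac{|v-u_w|^2}{2T_w}\Big).
\end{equation}
The expected limit as $\eps\to0$ is the Maxwellian $\M=\rho(2\pi T)^{-3/2}e^{-|v-\u|^2/2T}$ of a solution $U=(\rho,\u,T)$ of the compressible Euler system with an impermeable wall. We write that system as
\begin{equation}\label{Euler}
\int\psi\,(\p_t+v\cdot\nabla_x)\M\d v=0,\quad\psi=(1,v,|v|^2),\qquad \u_3|_{x_3=0}=0 .
\end{equation}
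As in \cite{JLT}, the wall is matched to the flow:
\begin{equation}\label{match}
(u_w,T_w)=(\u,T)|_{x_3=0}.
\end{equation}
Our purpose is to give a simpler proof of the following result of Jiang, Luo and Tang \cite{JLT}.

\begin{theorem}[Informal]
For small $\eps$ and well-prepared data, \eqref{BE}--\eqref{BC} has a unique nonnegative solution on a time interval independent of $\eps$. It equals $\M$ plus interior, viscous and Knudsen correctors, up to an error of size $\eps^{5/2}$ in $L^2$ and $\eps$ in $L^\infty$.
\end{theorem}

\subsection{Earlier work on the compressible Euler limit}

Without boundaries, the limit was proved by Nishida \cite{Nishida} for analytic data and by Caflisch \cite{Caflisch} through the Hilbert expansion. Guo, Jang and Jiang \cite{GJJ} estimated Caflisch's remainder by Guo's $L^2$--$L^\infty$ method \cite{Guo}, which builds on Vidav's iteration of the Duhamel formula \cite{Vidav}.

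A wall creates a viscous layer of width $\sqrt\eps$ and a Knudsen layer of width $\eps$; the formal theory is in Sone's book \cite{Sone}. Guo, Huang and Wang \cite{GHW} justified the resulting expansion for specular reflection. Jiang, Luo and Tang treated small accommodation coefficients in \cite{JLT2} and complete diffusion in \cite{JLT}. We use the ansatz of these papers and their division of the remainder estimate into an $L^2$ part and an $L^\infty$ part.

The linear Knudsen layer problem goes back to Bardos, Caflisch and Nicolaenko \cite{BCN} and to Coron, Golse and Sulem \cite{CGS}. Weighted $L^\infty$ theories for diffuse and Maxwell walls are due to Huang and Wang \cite{HW} and to Jiang, Luo and Wu \cite{JLW}. Damping methods for this problem were developed by Ukai, Yang and Yu \cite{UYY}, Golse \cite{Golse}, and Li, Lu and Sun \cite{LLS}.

The proof in \cite{JLT} takes the viscous layer equations from \cite{GHW}, the Knudsen layer estimates from \cite{HW}, the decay of the inverse collision operator from \cite{JLT2}, and the interior remainder estimates from \cite{GJJ}. We replace each of these four inputs by a short direct argument.

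\subsection{Notations}

We write $\delta=\sqrt\eps$, $\bar V=(V_1,V_2)$, $V^0=V|_{x_3=0}$, $\l v\r=(1+|v|^2)^{1/2}$ and
\[
\T=\p_t+v\cdot\nabla_x,\qquad \Tb=\p_t+\bar v\cdot\nabla_{\bar x},\qquad Q(F,G)=B(F,G)+B(G,F).
\]
Fix a solution $U$ of \eqref{Euler} on $[0,\tau]$ with $\rho$ and $T$ between positive constants and $U-U_\#\in C([0,\tau];H^s(\R^3_+))$, where $U_\#=(\rho_\#,0,T_\#)$ is constant. For compatible data such a solution exists for a short time, with norm controlled by the data \cite{Schochet,Chen}. Following \cite{Caflisch,JLT}, fix also $\M_M=(2\pi T_M)^{-3/2}e^{-|v|^2/2T_M}$ and assume
\begin{equation}\label{MM}
C^{-1}\M_M\le\M\le C\M_M^{\vartheta}\qquad\text{for some }\vartheta\in(\tfrac12,1).
\end{equation}
This holds if $T_M<\inf T\le\sup T<2T_M$.

Unknowns are never divided by $\sqrt\M$; the weights go into the norms. At each $(t,x)$ put
\[
(F,G)=\int\frac{FG}{\M}\d v,\quad |F|_2=(F,F)^{1/2},\quad|F|_\nu=|\l v\r^{1/2}F|_2,\quad |F|_{\infty,m}=\|w_mF\|_{L^\infty_v},
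\]
where $w_m=\l v\r^m\M_M^{-1/2}$ and always $m\ge3$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\nu$ are the $L^2_x$ norms of $|\cdot|_2$ and $|\cdot|_\nu$, and $\|\cdot\|_{\infty,m}$ is the $L^\infty_x$ norm of $|\cdot|_{\infty,m}$. By \eqref{MM},
\begin{equation}\label{weights}
w_m^{-1}\le C\l v\r^{-m}\sqrt\M,\qquad|F|_\nu\le C|F|_{\infty,m},\qquad|\M|_{\infty,m}\le C_m .
\end{equation}

Let $\nu=\nu(\M)\sim\l v\r$, and define
\[
\L F=-Q(\M,F)=\nu F-KF,\qquad KF=B^+(\M,F)+B^+(F,\M)-\nu(F)\M .
\]
Changing the last minus sign to a plus gives a positive operator $K^+$ with $|KF|\le K^+|F|$. The operator $\L$ is self-adjoint for $(\cdot,\cdot)$, with kernel $\N=\mathrm{span}\{\psi\M\}$. Let $\P$ be the orthogonal projection onto $\N$ and $F^\perp=F-\P F$. We call $F$ \emph{microscopic} if $\int\psi F\d v=0$. Every $Q(F,G)$ is microscopic, and $\L^{-1}$ denotes the inverse of $\L$ on microscopic functions. Grad's estimates \cite{Grad} (see also \cite[Chapter 7]{CIP}) are
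\begin{equation}\label{Grad}
(\L F,F)\ge c_0|F^\perp|_\nu^2,\qquad
\frac{K^+|F|}{\sqrt\M}(v)\le C\int\frac{e^{-c|v-v'|^2}}{|v-v'|}\,\frac{|F|}{\sqrt\M}(v')\d v' .
\end{equation}
The second shows that $K$ is bounded for $|\cdot|_2$ and that
\begin{equation}\label{Grad2}
|KF|\le C|F|_2\sqrt\M,\qquad K^+\big[(1+|v_3|^{-1/2})\sqrt\M\,\big]\le C\sqrt\M .
\end{equation}
For the last bound, integrate first in $\bar v'$.

A \emph{solution} of \eqref{BE}--\eqref{BC} is a function with $\sup_t\|F\|_{\infty,\ell}<\infty$ that satisfies the equation along almost every free trajectory. Traces are limits along these trajectories.

\subsection{Main results}

The approximate solution is
\begin{equation}\label{Fa}
F_a=\M+\sum_{k=1}^6\delta^k\Big\{F_k(t,x,v)+F^b_k\big(t,\bar x,\tfrac{x_3}\delta,v\big)+F^{bb}_k\big(t,\bar x,\tfrac{x_3}{\delta^2},v\big)\Big\}.
\end{equation}
Its profiles do not depend on $\eps$ and are constructed in Proposition \ref{Prop}. The free data are the initial values, for $1\le k\le4$, of the fluid variables $(\rho_k,u_k,\theta_k)$ of $F_k$ and $(\bar u^b_k,\theta^b_k)$ of $F^b_k$. With $\zeta=x_3/\delta$, set
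\[
\mathcal E_s=\sup_{t\le\tau}\|U-U_\#\|_{H^s}+\sum_{k=1}^4\Big(\|(\rho_k^{in},u_k^{in},\theta_k^{in})\|_{H^s}+\|\l\zeta\r^s(\bar u_k^{b,in},\theta_k^{b,in})\|_{H^s}\Big).
\]
These variables solve linear initial-boundary value problems. The data are \emph{compatible to order $s'$} if, in each problem, the boundary condition and its first $s'$ time derivatives hold at $t=0$, the time derivatives being computed from the equations.

\begin{theorem}\label{Main}
There are integers $s,s'$ with the following property. Let $\ell\ge7$, assume \eqref{match} and \eqref{MM}, and let the data be compatible to order $s'$ with $\mathcal E_s<\infty$. Suppose that $F^{in}_\eps=F_a(0)+\sqrt\eps^{\,5}F^{in}_{R,\eps}\ge0$ and
\[
\Big\|\frac{F^{in}_{R,\eps}}{\sqrt{\M(0)}}\Big\|_{L^2_{x,v}}+\sqrt\eps^{\,3}\Big\|\frac{\l v\r^\ell F^{in}_{R,\eps}}{\sqrt{\M_M}}\Big\|_{L^\infty_{x,v}}\le\mathcal E_R .
\]
Then for $0<\eps<\eps_0$ the problem \eqref{BE}--\eqref{BC} has a unique nonnegative solution on $[0,\tau]$. It has the form $F_\eps=F_a+\sqrt\eps^{\,5}F_{R,\eps}$, with
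\begin{equation}\label{MainBound}
\sup_{0\le t\le\tau}\Big\{\Big\|\frac{F_{R,\eps}}{\sqrt\M}\Big\|_{L^2_{x,v}}+\sqrt\eps^{\,3}\Big\|\frac{\l v\r^\ell F_{R,\eps}}{\sqrt{\M_M}}\Big\|_{L^\infty_{x,v}}\Big\}\le C .
\end{equation}
The constants $\eps_0,C>0$ depend only on $\tau,\ell,\mathcal E_s,\mathcal E_R$, the bounds on $\rho$ and $T$, and the constants in \eqref{MM}.
\end{theorem}

\begin{remark}\label{Rem1}
It follows that $\|F_\eps-\M\|_2+\|F_\eps-\M\|_{\infty,\ell}\le C\sqrt\eps$, which is the Euler limit. The profiles of orders $5$ and $6$ are no larger than the remainder. The theorem therefore remains true for any other choice of them that is bounded in these two norms.
\end{remark}

\begin{remark}\label{Rem2}
This is \cite[Theorem 1.2]{JLT}, with the same ansatz, free data, time interval, norms and powers of $\eps$. Four points of the formulation in the arXiv version need adjusting.
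\begin{enumerate}
\item The initial $L^\infty$ norm is printed there with $\M(0)$ in place of $\M_M$. The version with $\M_M$ is necessary, since it is \eqref{MainBound} at $t=0$.
\item The inequality \eqref{MM} is used there too. It is deduced from $T_M<\max T<2T_M$, which gives only the upper bound, so we state it as a hypothesis.
\item Only compatibility of order zero is listed there. Higher order conditions are necessary for the profiles to be smooth.
\item The wall value of $(\bar u^b_k,\theta^b_k)$ is set there to $(\bar u_w,T_w)$, which is not in $L^2(\R^2)$. In fact the decay of $F^{bb}_k$ determines this value, as is also observed in \cite{HW}; for $k=1$ it is $-(\bar u_1^0,\theta_1^0)$. We use the values so determined. We also allow nonzero fluid parts at orders $5$ and $6$, which is immaterial by Remark \ref{Rem1}.
\end{enumerate}
\end{remark}

\subsection{Sketch of ideas}

\emph{Viscous layers.} We test the equations against the three collision invariants whose normal flux is microscopic. Parity in $v_3$ and an identity of Bardos, Golse and Levermore \cite{BGL} then give the Prandtl operator at all orders at once. The source terms never have to be computed.

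\emph{Knudsen layers.} Diffuse reflection means zero mass flux together with an incoming trace proportional to $\M^0$, so only the inflow problem has to be solved. We use the damped operator of \cite{LLS}. The damping term satisfies an ordinary differential equation in dimension $8$, and the reflection $v_3\mapsto-v_3$ shows that its stable space has dimension at most $4$. Four free constants therefore remove the damping. Three of them are the wall values of the viscous layer. No slab approximation or limiting procedure is needed.

\emph{Remainder.} Up to a small error, the collision term is bounded pointwise by the scalar function $a(t,x)=|F_\eps-F_a|_2$. We use the dispersion of free transport (compare \cite{BD}) in the form $\|a(x-tv)\|_{L^4_v}=t^{-3/4}\|a\|_{L^4_x}$. Since $t^{-3/4}$ is integrable at $0$, the short-time cutoff, the approximation of kernels and the case analysis of the double Duhamel integral in \cite{Guo,GJJ} all drop out.

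\subsection{Organization of the paper}

Section \ref{Sec2} derives the equations for the profiles, and Section \ref{Sec3} solves them. Theorem \ref{Main} is proved in Section \ref{Sec4}. Appendix \ref{App} treats $\L^{-1}$ and the linear Knudsen layer. Apart from \eqref{Grad}, the proof quotes only the well-posedness of the linearized Euler system and Lions' theorem on linear parabolic equations.

\section{Formal Analysis}\label{Sec2}

\subsection{The three hierarchies}

Put $F_0=\M$, and let all other profiles of index $\le0$ vanish. Write $F_a=I+I^b+I^{bb}$ for the interior part (including $\M$), the viscous part and the Knudsen part of \eqref{Fa}, and let $\xi=x_3/\delta^2$. The residual $E=\T F_a-\eps^{-1}B(F_a,F_a)$ satisfies
\begin{equation}\label{res}
\begin{aligned}
\delta^2E={}&\big[\delta^2\T I-B(I,I)\big]+\big[(\delta^2\Tb+\delta v_3\p_\zeta)I^b-Q(I+\tfrac12I^b,I^b)\big]\\
&+\big[(\delta^2\Tb+v_3\p_\xi)I^{bb}-Q(I+I^b+\tfrac12I^{bb},I^{bb})\big].
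\end{aligned}
\end{equation}
Let $G^b_k$ and $G^{bb}_k$ be the $k$-th Taylor coefficients in $\delta$ of $I|_{x_3=\delta\zeta}$ and of $I|_{x_3=\delta^2\xi}+I^b|_{\zeta=\delta\xi}$. They are polynomials in $\zeta$ and $\xi$ respectively, and involve only profiles of order $\le k$. The coefficients of $\delta^k$ in the three brackets vanish when
\begin{align}
\L F_k&=S_k:=-\T F_{k-2}+\tfrac12\sum Q(F_i,F_j),\label{Hi}\\
\L^0F^b_k&=S^b_k:=-\Tb F^b_{k-2}-v_3\p_\zeta F^b_{k-1}+\sum Q(G^b_i+\tfrac12F^b_i,F^b_j),\label{Hb}\\
(v_3\p_\xi+\L^0)F^{bb}_k&=S^{bb}_k:=-\Tb F^{bb}_{k-2}+\sum Q(G^{bb}_i+\tfrac12F^{bb}_i,F^{bb}_j).\label{Hbb}
\end{align}
The sums run over $i+j=k$ with $i,j\ge1$, so each source involves only orders below $k$.

\subsection{The diffusive boundary condition}

By \eqref{match}, $M_w$ is the multiple of $\M^0$ with $\int_{v_3>0}v_3M_w\d v=1$. Hence a trace $G$ satisfies \eqref{BC} if and only if
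\begin{equation}\label{BC2}
\int v_3G\d v=0\qquad\text{and}\qquad G\in\R\,\M^0\ \text{ on }\{v_3>0\}.
\end{equation}
This holds for $\M^0$, because $\u_3^0=0$. We shall impose it on the trace of $F_k+F^b_k+F^{bb}_k$ for each $k$.

\subsection{Interior expansion}

If $S_k$ is microscopic, the solutions of \eqref{Hi} are
\begin{equation}\label{Fk}
F_k=\L^{-1}S_k+\Big\{\frac{\rho_k}\rho+u_k\cdot\frac{v-\u}T+\frac{\theta_k}{6T}\Big(\frac{|v-\u|^2}T-3\Big)\Big\}\M .
\end{equation}
The source $S_1$ vanishes, and $S_2$ is microscopic by \eqref{Euler}. For $k\ge1$, $S_{k+2}$ is microscopic if and only if
\begin{equation}\label{LinEuler}
\int\psi\,\T(\P F_k)\d v=-\div_x\int v\,\psi\,\L^{-1}S_k\d v .
\end{equation}
The function $\P F_k$ is the derivative of $\M$ with respect to $U$ in the direction $(\rho_k,u_k,\theta_k/3)$. So \eqref{LinEuler} is the Euler system linearized at $U$, with no source in the mass equation.

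\subsection{Viscous boundary layer expansion}

Complete $1,v_3$ to a basis of the collision invariants by the components of
\[
\chi=\frac1{T^0}\Big(v_1-\u^0_1,\ v_2-\u^0_2,\ \frac{|v-\u^0|^2-5T^0}{6T^0}\Big).
\]
For the standard Gaussian, $|v|^2,|v|^4,|v|^6$ have means $3,15,105$. It follows that $v_3\chi\M^0$ is microscopic, that $\mathsf A=\int\chi\otimes\chi\,\M^0\d v$ is diagonal and positive, and that
\begin{equation}\label{Gauss}
\int v_j\,\chi\otimes\chi\,\M^0\d v=\u_j^0\mathsf A\quad(j=1,2),\qquad\int v_3^2\,\chi\otimes\chi\,\M^0\d v=T^0\mathsf A .
\end{equation}
Define $\hat\chi$ by $\hat\chi\M^0=(\L^0)^{-1}(v_3\chi\M^0)$. By self-adjointness,
\begin{equation}\label{dual}
\int\hat\chi\,\L^0G\d v=\int v_3\chi\,G\d v .
\end{equation}
The matrix $\mathsf D=\int v_3\,\hat\chi\otimes\chi\,\M^0\d v$ is a Gram matrix for $(\L^0)^{-1}$, hence positive definite. It is diagonal, because $\L^0$ commutes with the reflections of $v_1-\u_1^0$ and $v_2-\u_2^0$.

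If $S^b_k$ is microscopic, the solutions of \eqref{Hb} are
\begin{equation}\label{Fbk}
F^b_k=H_k+(y_k\cdot\chi)\M^0,\qquad H_k=(\L^0)^{-1}S^b_k+(\beta_k+\beta_k'v_3)\M^0 .
\end{equation}
In the coordinates of \eqref{Fk}, $y_k=(\bar u^b_k,\theta^b_k)$. For decaying profiles, the two conditions $\int(1,v_3)S^b_{k+1}\d v=0$ are equivalent to
\begin{equation}\label{V1}
\int(v_3,v_3^2)H_k\d v=\int_\zeta^\infty\!\!\int(1,v_3)\,\Tb F^b_{k-1}\d v\d\zeta' .
\end{equation}
The unknowns enter the left side as $\rho^0T^0(\beta_k',\beta_k)$, so \eqref{V1} determines $H_k$ from lower orders. Once \eqref{Hb} holds at order $k+1$, \eqref{dual} shows that the three conditions $\int\chi S^b_{k+2}\d v=0$ are equivalent to
\begin{equation}\label{V2}
\int\chi\,\Tb F^b_k\d v+\p_\zeta\int\hat\chi\,S^b_{k+1}\d v=0 .
\end{equation}
This equation involves only orders $\le k$.

\begin{lemma}\label{LemStruct}
If $u^0_{1,3}=0$, then for every $k\ge1$ equation \eqref{V2} is the linear system
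\begin{equation}\label{Prandtl}
\mathsf A\big[(\p_t+\bar\u^0\cdot\nabla_{\bar x})y_k+(\p_3\u_3)^0\p_\zeta(\zeta y_k)\big]+\mathsf Cy_k-\mathsf D\p_\zeta^2y_k=\mathsf g_k .
\end{equation}
Here $\mathsf C=\int\chi\otimes\Tb(\chi\M^0)\d v$, and $-\mathsf g_k$ is the left side of \eqref{V2} evaluated at $y_k=0$.
\end{lemma}

\begin{proof}
Let $V=(y_k\cdot\chi)\M^0$. By \eqref{Gauss},
\[
\int\chi\,\Tb V\d v=\mathsf A(\p_t+\bar\u^0\cdot\nabla_{\bar x})y_k+\mathsf Cy_k .
\]
The terms of $S^b_{k+1}$ that contain $V$ are $-v_3\p_\zeta V+Q(\phi\M^0,V)$, where
\[
\phi\M^0=\zeta(\p_3\M)^0+F_1^0+\lambda F^b_1,\qquad\lambda=\tfrac12\ \text{ if }k=1,\quad\lambda=1\ \text{ if }k\ge2 .
\]
The first term contributes $-\mathsf D\p_\zeta^2y_k$ to \eqref{V2}. Since $S_1=H_1=0$ and $u^0_{1,3}=0$, the function $\phi$ is a collision invariant whose odd part in $v_3$ is $\zeta(\p_3\u_3)^0v_3/T^0$. For any two collision invariants,
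\[
Q(\phi\M^0,\phi'\M^0)=\L^0(\phi\phi'\M^0),
\]
as one sees by applying $\p_a\p_b$ at $a=b=0$ to $B(G,G)=0$ with $G=e^{a\phi+b\phi'}\M^0$. By \eqref{dual}, parity and \eqref{Gauss},
\[
\int\hat\chi\,Q(\phi\M^0,V)\d v=\int v_3\phi\,\chi\,(y_k\cdot\chi)\M^0\d v=\zeta(\p_3\u_3)^0\mathsf Ay_k .\qedhere
\]
\end{proof}

\section{Uniform bounds for the profiles}\label{Sec3}

We begin with a classical bound of Carleman type; compare \cite{Carleman,Arkeryd}.

\begin{lemma}\label{LemGain}
For $m\ge3$,
\[
|B^+(F,G)|_{\infty,m}\le C|F|_{\infty,m}|G|_{\infty,m},\qquad|\nu(F)|\le C\l v\r|F|_{\infty,m}.
\]
\end{lemma}

\begin{proof}
The second bound is clear. For the first, write $v'=v+p$ and $v_*'=v+p_*$, so that $p\perp p_*$ and $v_*=v+p+p_*$. Polar coordinates for $p$ turn the collision measure into $2|p|^{-1}\d p_*\d p$, with $p\in\R^3$ and $p_*\in p^\perp$. This is twice the Dirac measure of $p\cdot p_*$ on $\R^6$, so it is symmetric in $p$ and $p_*$. Conservation of energy gives $\l v\r\le\l v'\r+\l v_*'\r$ and
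\[
\frac{w_m(v)}{w_m(v')w_m(v_*')}\le C\big(\l v'\r^{-m}+\l v_*'\r^{-m}\big)\sqrt{\M_M(v_*)} .
\]
The integrals of $\sqrt{\M_M}$ over planes are uniformly bounded. By symmetry,
\[
w_mB^+(w_m^{-1},w_m^{-1})\le C\int\l v+p\r^{-m}|p|^{-1}\d p\le C .\qedhere
\]
\end{proof}

A profile is \emph{of class $r$} if, for every $m$ and every derivative $\p$ of order $\le r$, the following function is bounded in $L^2\cap L^\infty$ of its space variables, uniformly in $t\in[0,\tau]$:
\begin{itemize}
\item $|\p F|_{\infty,m}$ for an interior profile, with derivatives in $(t,x)$;
\item $\l\zeta\r^r|\p F^b|_{\infty,m}$ for a viscous profile, with derivatives in $(t,\bar x,\zeta)$;
\item $\sup_\xi e^{\sigma\xi}|\p F^{bb}|_{\infty,m}$, for some $\sigma>0$, for a Knudsen profile, with derivatives in $(t,\bar x)$.
\end{itemize}
The same terms apply to wall values, initial values and functions without a velocity variable. An operation has \emph{finite loss} if for each $r$ there is $r'$ such that, when $s\ge r'$, inputs of class $r'$ give an output of class $r$ with corresponding bounds. For an initial-boundary value problem we also require compatibility to order $r'$.

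The derivatives just listed, wall traces, velocity moments and normal integrals from infinity have finite loss. So does multiplication by coefficients whose derivatives grow at most polynomially in $v,\zeta,\xi$. By Lemma \ref{LemGain}, so do the collision terms in \eqref{Hi}--\eqref{Hbb}. The next three lemmas cover the remaining operations.

\begin{lemma}[{\cite[Section 3]{GHW}; see also \cite{Schochet,Chen}}]\label{LemHyp}
Consider the Euler system linearized at $U$, with given sources in the momentum and energy equations, given normal velocity at $x_3=0$, and compatible initial data. It has a unique solution on $[0,\tau]$, and the solution map has finite loss.
\end{lemma}

This is the standard Sobolev theory of that symmetric hyperbolic system, combined with Sobolev embedding.

\begin{lemma}\label{LemPar}
The system \eqref{Prandtl}, with given source, given value at $\zeta=0$ and compatible initial data, has a unique solution on $[0,\tau]$. The solution map has finite loss.
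\end{lemma}

\begin{proof}
The flow of the vector field $(\bar\u^0,(\p_3\u_3)^0\zeta)$ has the form $(\bar x,\zeta)\mapsto(\Xi(t,\bar x),\lambda(t,\bar x)\zeta)$ with $\lambda^{\pm1}$ bounded. Composition with it or its inverse has finite loss. Pass to these coordinates, multiply by $\mathsf A^{-1}$, and subtract $e^{-\zeta}$ times the boundary value. We obtain
\[
\p_ty-\mathsf D'\p_\zeta^2y+\mathsf C'y=\mathsf g,\qquad y|_{\zeta=0}=0 .
\]
The coefficients depend only on $(t,\bar x)$, the matrix $\mathsf D'$ is diagonal and uniformly positive, and $\bar x$ is a parameter.

Let $\mathcal H=\l\zeta\r^{-r}L^2(\R_+)$ and $\mathcal V=\l\zeta\r^{-r}H^1_0(\R_+)$. The spatial operator is bounded from $\mathcal V$ to $\mathcal V'$ and satisfies the G{\aa}rding inequality. Lions' theorem \cite[Chapter 3]{LM} gives a unique solution, with
\[
\|y\|_{L^\infty_t\mathcal H}+\|y\|_{L^2_t\mathcal V}\le C\big(\|y(0)\|_{\mathcal H}+\|\mathsf g\|_{L^2_t\mathcal V'}\big).
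\]
Each derivative of $y$ in $(t,\bar x)$ solves a problem of the same form. For $\bar x$ this follows from difference quotients. For $t$ one solves the differentiated problem and integrates in time, using that compatibility places the initial values in $\mathcal V$. The commutators are bounded in $L^2_t\mathcal V'$ by the $L^2_t\mathcal V$ norms of lower derivatives, so the estimate extends to these derivatives by induction. Square it and integrate in $\bar x$. The equation then controls the $\zeta$-derivatives, and Sobolev embedding gives the $L^\infty$ bounds.
\end{proof}

\begin{lemma}\label{LemKin}
\textup{(i)} If $S$ is microscopic, then $|\L^{-1}S|_{\infty,m}\le C|S|_{\infty,m}$.

\textup{(ii)} Fix $(t,\bar x)$, let $\sigma>0$ be small, and suppose $\sup_\xi e^{2\sigma\xi}|S|_{\infty,m}+|g|_{\infty,m}\le1$. There are a unique exponentially decaying $F$ and a unique $(\alpha_0,\alpha)\in\R\times\R^3$ such that
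\begin{equation}\label{Milne}
(v_3\p_\xi+\L^0)F=S\ \ (\xi>0),\qquad F|_{\xi=0}+(\alpha_0+\alpha\cdot\chi)\M^0=g\ \ (v_3>0).
\end{equation}
They satisfy $\sup_\xi e^{\sigma\xi}|F|_{\infty,m}+|\alpha_0|+|\alpha|\le C$.

The constants are uniform in $(t,x)$. In both parts, derivatives of the solution with respect to the parameters are bounded pointwise by the derivatives of the data of the same or lower order, after decreasing $\sigma$. In particular, both solution maps have finite loss.
\end{lemma}

The proof is in Appendix \ref{App}.

\begin{proposition}\label{Prop}
If $s$ and $s'$ are large enough, there are profiles of class $7$ that solve \eqref{Hi}--\eqref{Hbb} for $1\le k\le6$ and take the prescribed initial data. The function $F_a$ satisfies \eqref{BC} exactly. For every $m$, all $t\le\tau$ and all $\delta\le1$,
\begin{equation}\label{approx}
\|F_a-\M\|_2+\|F_a-\M\|_{\infty,m}\le C\delta,\qquad\|E\|_2+\|E\|_{\infty,m}\le C\delta^5 .
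\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $k$. At each order we impose \eqref{Hi}--\eqref{BC2} and \eqref{V1}, and for $k\le4$ also \eqref{LinEuler} and \eqref{V2}. Let $k\le6$, and suppose that the lower orders are known.

\emph{Step 1.} The source $S_k$ is microscopic, by \eqref{LinEuler} at order $k-2$ when $k\ge3$. So is $S^b_k$, by \eqref{V1} at order $k-1$ and \eqref{V2} at order $k-2$; these conditions are trivial at orders $\le0$. Lemma \ref{LemKin}(i) and \eqref{V1} now give $\L^{-1}S_k$ and $H_k$.

\emph{Step 2.} A decaying solution of \eqref{Hbb} has mass flux $-\int_0^\infty\!\int S^{bb}_k\d v\d\xi$ at the wall, and $\chi\M^0$ has no mass flux. The first condition in \eqref{BC2} is therefore
\begin{equation}\label{uk3}
\rho^0u^0_{k,3}=\int_0^\infty\!\!\int S^{bb}_k\d v\d\xi-\int v_3H_k|_{\zeta=0}\d v .
\end{equation}
In particular $u^0_{1,3}=0$. For $k\le4$, solve \eqref{LinEuler} and \eqref{uk3} by Lemma \ref{LemHyp}. For $k=5,6$, take $u_{k,3}=e^{-x_3}u^0_{k,3}$ and let the other fluid variables vanish. This defines $F_k$.

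\emph{Step 3.} Solve \eqref{Milne} with $S=S^{bb}_k$ and $g=-F_k^0-H_k|_{\zeta=0}$. This defines $F^{bb}_k$, $\alpha_0$ and $\alpha$.

\emph{Step 4.} For $k\le4$, solve \eqref{V2} with $y_k|_{\zeta=0}=\alpha$, by Lemmas \ref{LemStruct} and \ref{LemPar}. For $k=5,6$, take $y_k=e^{-\zeta}\alpha$. This defines $F^b_k$. The trace of $F_k+F^b_k+F^{bb}_k$ equals $-\alpha_0\M^0$ for $v_3>0$, so \eqref{BC2} holds and the induction is complete.

We have used finitely many operations of finite loss. The term $\T\M$ in $S_2$ is an admissible input, since it contains a derivative of $U$. Hence all profiles are of class $7$ when $s$ and $s'$ are large, and the first bound in \eqref{approx} follows.

For the second bound, replace $I$ in the second bracket of \eqref{res}, and $I+I^b$ in the third, by their Taylor polynomials of degree $6$ in $\delta$. The errors are $O(\delta^7\l\zeta\r^7)$ and $O(\delta^7\l\xi\r^7)$ in every $|\cdot|_{\infty,m}$. The factors $I^b$ and $I^{bb}$ absorb these weights. What remains is a polynomial in $\delta$ whose coefficients of degree $\le6$ vanish by \eqref{Hi}--\eqref{Hbb}. Substituting $\zeta=x_3/\delta$ and $\xi=x_3/\delta^2$ does not increase $L^2$ or $L^\infty$ norms. Thus $\delta^2|E|_{\infty,m}=O(\delta^7)$ in $L^2_x\cap L^\infty_x$, and \eqref{weights} finishes the proof.
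\end{proof}

For $k\le4$ no choice was made. These profiles are the only smooth decaying ones allowed by the hierarchies, the boundary condition and the data. For $k=1$, Step 3 gives $F^{bb}_1=0$ and $\alpha=-(\bar u^0_1,\theta^0_1)$, as stated in Remark \ref{Rem2}.

\section{Uniform bounds for the remainder: proof of Theorem \ref{Main}}\label{Sec4}

We first solve $\T G+\lambda G=S$ with the boundary condition \eqref{BC}, for a locally bounded $\lambda\ge0$. The solution with zero inflow is
\begin{equation}\label{flat}
G^\flat(t,x,v)=e^{-\Lambda(t)}G(0,x-tv,v)+\int_0^te^{-\Lambda(t')}S(t-t',x-t'v,v)\d t' .
\end{equation}
Here $\Lambda(t')=\int_0^{t'}\lambda(t-t'',x-t''v,v)\d t''$, and all functions are extended by zero to $x_3<0$. Backward trajectories with $v_3<0$ never meet the wall, so $G=G^\flat$ for $v_3<0$. This determines the inflow in \eqref{BC}, and hence $G$. The solution is nonnegative if the data are. Since $w_mM_w\le C$,
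\begin{align}
w_m|G(t,x,v)|&\le w_m|G^\flat(t,x,v)|+C\sup_{t'\le t,\ \bar x'}\int|v_3'|\,|G^\flat(t',\bar x',0,v')|\d v',\label{tr1}\\
\|G(t)\|_{\infty,m}&\le C_*\Big(\|G(0)\|_{\infty,m}+\int_0^t\|S\|_{\infty,m}\d t'\Big).\label{tr2}
\end{align}

Let $F\ge0$ be a solution of \eqref{BE}--\eqref{BC}. The difference $R=F-F_a$ satisfies \eqref{BC} and
\begin{equation}\label{Req}
\T R+\tfrac1\eps\nu(F)R=\tfrac1\eps q-E,\qquad q=B^+(F,R)+B^+(R,F_a)-\nu(R)F_a .
\end{equation}
Lemma \ref{LemGain} and \eqref{approx} with $m=\ell+1$ give
\begin{equation}\label{q}
|q|_{\infty,\ell}\le C(1+|R|_{\infty,\ell})|R|_{\infty,\ell},\qquad|q-KR|_{\infty,\ell}\le C(\delta+|R|_{\infty,\ell})|R|_{\infty,\ell}.
\end{equation}
Set
\[
X(t)=\sup_{t'\le t}\|R(t')\|_{\infty,\ell},\qquad Y(t)=\sup_{t'\le t}\|R(t')\|_2 .
\]
In the next two lemmas $\eps$ is small, $F$ is defined on $[0,t]\subset[0,\tau]$, and $X(t)\le\delta$.

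\begin{lemma}[$L^2$ estimate]\label{LemL2}
$\displaystyle Y(t)^2\le C\Big(Y(0)^2+\delta^{10}+\delta^6\int_0^tX^2\d t'\Big)$.
\end{lemma}

\begin{lemma}[$L^\infty$ estimate]\label{LemLinf}
$X(t)\le C\big(X(0)+\delta^7+\delta^{-3}Y(t)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Local existence and uniqueness.} Let $F(t_0)\ge0$ with $\|F(t_0)\|_{\infty,\ell}\le N$. Given $G\ge0$, let $F$ solve
\[
\T F+\tfrac1\eps\nu(G)F=\tfrac1\eps B^+(G,G)
\]
with this initial value and \eqref{BC}. By \eqref{tr2} and Lemma \ref{LemGain}, the map $G\mapsto F$ preserves the set $\{G\ge0:\sup_t\|G\|_{\infty,\ell}\le2C_*N\}$ on $[t_0,t_0+\kappa\eps]\cap[0,\tau]$, if $\kappa=\kappa(N)$ is small. The difference of two images solves the same transport problem with $\lambda=\nu(G_1)/\eps$ and source
\[
\tfrac1\eps\big[B^+(G_1,G_1)-B^+(G_2,G_2)-\nu(G_1-G_2)F_2\big].
\]
Its $\|\cdot\|_{\infty,\ell-1}$ norm is at most $CN\eps^{-1}\|G_1-G_2\|_{\infty,\ell-1}$. For small $\kappa$ the map is therefore a contraction in $\sup_t\|\cdot\|_{\infty,\ell-1}$, and the set is complete in this metric. This gives a nonnegative solution. The same difference estimate gives uniqueness.

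\emph{A priori bound.} By hypothesis $Y(0)+\delta^3X(0)\le\mathcal E_R\delta^5$, so $X(0)\le\delta$ for small $\eps$. Suppose that the solution exists on $[0,t_0]$ with $X(t_0)\le\delta$. Insert Lemma \ref{LemLinf} into Lemma \ref{LemL2} and apply Gr\"onwall's inequality. This gives
\begin{equation}\label{final}
Y(t_0)+\delta^3X(t_0)\le C\delta^5,
\end{equation}
with $C$ independent of $t_0$ and $\eps$.

\emph{Continuation.} Take $N=1+\sup_{t,\eps}\|F_a\|_{\infty,\ell}$ and extend the solution to $t_1=\min(t_0+\kappa\eps,\tau)$. On $[t_0,t_1]$, \eqref{q} gives $\|q\|_{\infty,\ell}\le C\|R\|_{\infty,\ell}$. By \eqref{tr2}, \eqref{Req}, Gr\"onwall's inequality and \eqref{final},
\[
X(t_1)\le C(X(t_0)+\delta^7)\le C\delta^2\le\delta
\]
for $\eps<\eps_0$, with $\eps_0$ independent of $t_0$. After finitely many steps we reach $\tau$. Then \eqref{final} is \eqref{MainBound}, because $R=\delta^5F_{R,\eps}$.
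\end{proof}

\subsection{$L^2$ estimate: proof of Lemma \ref{LemL2}}

Rewrite \eqref{Req} as
\[
\T R+\tfrac1\eps\L R=\tfrac1\eps Q(G,R)-E,\qquad G=F_a-\M+\tfrac12R,\qquad|G|_\nu\le C\delta .
\]
The measure $|(v-v_*)\cdot\omega|\M(v)\M(v_*)\d\omega\d v_*\d v$ is invariant under collisions. The Cauchy--Schwarz inequality for it gives $|(Q(G,R),H)|\le C|G|_\nu|R|_\nu|H|_\nu$. Since $Q(G,R)$ is microscopic,
\[
|(Q(G,R),R)|\le C\delta|R|_\nu|R^\perp|_\nu .
\]
At the wall, \eqref{BC} and Cauchy--Schwarz give the Darroz\`es--Guiraud inequality
\[
\int_{v_3>0}v_3\frac{R^2}{\M^0}\d v=\frac{\big(\int_{v_3<0}|v_3|R\d v\big)^2}{\int_{v_3<0}|v_3|\M^0\d v}\le\int_{v_3<0}|v_3|\frac{R^2}{\M^0}\d v .
\]
Moreover $|\T\log\M|\le Cb\l v\r^3$, where $b=|\nabla_{t,x}U|$ is bounded in $L^4_x\cap L^\infty_x$.

We do not yet know that $\|R\|_2$ is finite. So we multiply the equation by $2\varphi R/\M$, where $\varphi=e^{-\gamma\l x\r}$ and $0<\gamma\le1$, and take the $L^2_x$ norms with respect to $\varphi\d x$. All integrals converge by \eqref{weights}. The wall term has a favorable sign and $|v\cdot\nabla\varphi|\le\l v\r\varphi$, so
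\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\|R\|_2^2+\frac{2c_0}\eps\|R^\perp\|_\nu^2\le\frac C\delta\|R\|_\nu\|R^\perp\|_\nu+2\|R\|_\nu^2+\|E\|_2^2+C\iint b\l v\r^3\frac{R^2}\M\varphi\d v\d x .
\end{equation}
In the last term use $R^2\le2(\P R)^2+2(R^\perp)^2$. The part with $\P R$ is at most $C\|R\|_2^2$. For the other part, Young's inequality and \eqref{weights} give
\[
b\l v\r^3\le\frac\eta\eps\l v\r+C_\eta\eps^3b^4\l v\r^9,\qquad\frac{(R^\perp)^2}\M\le C\l v\r^{-2\ell}X^2 .
\]
As $2\ell-9>3$, that part is at most $C\eta\eps^{-1}\|R^\perp\|_\nu^2+C_\eta\eps^3X^2$. Finally, $\|R\|_\nu\le C\|R\|_2+\|R^\perp\|_\nu$. For small $\eta$ and $\eps$ the dissipation absorbs all terms with $R^\perp$, and \eqref{energy} becomes
\[
\frac{\mathrm d}{\mathrm dt}\|R\|_2^2\le C\big(\|R\|_2^2+\delta^{10}+\delta^6X^2\big),
\]
uniformly in $\gamma$. Apply Gr\"onwall's inequality and let $\gamma\to0$. \qed

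\subsection{$L^\infty$ estimate: proof of Lemma \ref{LemLinf}}

Write $X=X(t)$, $Y=Y(t)$, $w=w_\ell$ and $X_0=X(0)+\delta^7$. Let $a=|R|_2$ on $[0,t]\times\R^3_+$, extended by zero, so that $a\le CX$. For small $\eps$ we have $\nu(F)\ge\nu-C\delta\l v\r\ge c\l v\r$. If $\delta\le\eta<1$, then
\begin{equation}\label{qeta}
w|q|\le C\eta\l v\r X+C_\eta a .
\end{equation}
For $\l v\r\ge1/\eta$ this is the first bound in \eqref{q}. For $\l v\r<1/\eta$ it follows from the second bound in \eqref{q} and from \eqref{Grad2}.

Insert \eqref{qeta} and \eqref{approx} into the formula \eqref{flat} for equation \eqref{Req}. We obtain
\[
w|R^\flat|\le C(X_0+\eta X)+C_\eta a^\sharp,\qquad a^\sharp(t',x,v)=\int_0^\infty e^{-cr}a(t'-\eps r,x-\eps rv)\d r .
\]
Minkowski's inequality, the substitution $v\mapsto x-\eps rv$ and the bound $\|a\|_{L^4_x}^2\le CXY$ give
\begin{equation}\label{disp}
\|a^\sharp(t',x,\cdot)\|_{L^4_v}\le C(XY)^{1/2}\int_0^\infty e^{-cr}(\eps r)^{-3/4}\d r\le CZ,\qquad Z:=(\delta^{-3}XY)^{1/2}.
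\end{equation}
Since $|v|/w\in L^1\cap L^{4/3}$, H\"older's inequality and \eqref{disp} control the wall term in \eqref{tr1}. Therefore
\begin{equation}\label{ptwise}
w|R|\le C(X_0+\eta X)+C_\eta(Z+a^\sharp).
\end{equation}
Multiply by $(w\sqrt\M)^{-1}\le C\l v\r^{-\ell}\in L^2\cap L^4$ and take the $L^2_v$ norm. By \eqref{disp} again,
\begin{equation}\label{supa}
\sup a\le C(X_0+\eta X)+C_\eta Z .
\end{equation}
As $a^\sharp\le C\sup a$, \eqref{ptwise} with one small fixed $\eta$ yields $X\le C(X_0+Z+\sup a)$. Now \eqref{supa} with a smaller fixed $\eta$ yields
\[
X\le C(X_0+Z)\le CX_0+\tfrac12X+C\delta^{-3}Y .
\]
This proves the lemma. \qed

\appendix

\section{The linear Knudsen boundary layer equation: proof of Lemma \ref{LemKin}}\label{App}

In both parts the velocity weight comes from the following implication:
\begin{equation}\label{tail}
0\le\Phi\le C\sqrt\M\quad\text{and}\quad\Phi\le C\big(w_m^{-1}+\l v\r^{-1}K^+\Phi\big)\qquad\Longrightarrow\qquad\Phi\le C'w_m^{-1}.
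\end{equation}
To prove it, use the first hypothesis for $|v|\le N$ and the second for $|v|>N$. This gives $\Phi\le C_Nw_m^{-1}+CN^{-1}K^+\Phi$. The operator $K^+$ is positive. It satisfies $K^+w_m^{-1}\le Cw_m^{-1}$ by Lemma \ref{LemGain}, and $K^+\sqrt\M\le C\sqrt\M$ by \eqref{Grad2}. For large $N$, iteration gives $\Phi\le2C_Nw_m^{-1}+C2^{-n}\sqrt\M$ for every $n$, and \eqref{tail} follows.

\subsection*{Proof of (i)}

Let $|S|_{\infty,m}\le1$. By \eqref{Grad} and the Lax--Milgram lemma, $F=\L^{-1}S$ exists and $|F|_2\le C$. From $\nu F=S+KF$ and \eqref{Grad2} we get $|F|\le C\sqrt\M$. Apply \eqref{tail} to $\Phi=|F|$.

\subsection*{Proof of (ii)}

We drop the superscript $0$. Write $h=(\alpha_0+\alpha\cdot\chi)\M$, which ranges over the four-dimensional space $\N_e$ of elements of $\N$ that are even in $v_3$. In Steps 1--3 we work in the class $e^{\sigma\xi}|F|_\nu\in L^2(\R_+)$. The variables $(v-\u)/\sqrt T$ and $\rho\xi$ reduce these steps to the standard Maxwellian, so their constants are uniform in $(t,\bar x)$.

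\emph{Step 1: uniqueness.} Let $S=0$ and $g=0$. The flux $(v_3F,h)$ is constant in $\xi$, hence zero, and $(v_3h,h)=0$ by parity. Since $F+h$ vanishes for $\xi=0$ and $v_3>0$,
\[
2\int_0^\infty(\L F,F)\d\xi=(v_3F,F)|_{\xi=0}=\big(v_3(F+h),F+h\big)|_{\xi=0}\le0 .
\]
Thus $\L F=0$. The equation gives $\p_\xi F=0$, so $F=0$, and then $h=0$.

\emph{Step 2: the damped problem.} Let $\Pi$ be the orthogonal projection onto the eight-dimensional space $W=\N\oplus\mathrm{span}\{\hat\chi_i\M\}$. Define $J:W\to W$ by $J=0$ on $\N$ and $J(\hat\chi_i\M)=\chi_i\M$. Then $J^2=0$ and $\L=v_3J$ on $W$. Taking adjoints gives $\Pi\L F=J^*\Pi(v_3F)$. The function
\[
z_*(\xi)=-\int_\xi^\infty e^{(\xi'-\xi)J^*}\Pi S(\xi')\d\xi'=O(e^{-2\sigma\xi})
\]
solves $z_*'+J^*z_*=\Pi S$. For $h\in\N_e$ consider
\begin{equation}\label{damped}
v_3\p_\xi F+\L F+v_3z=S,\qquad z=\Pi(v_3F)-z_*,\qquad F|_{\xi=0}=g-h\ \ (v_3>0).
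\end{equation}

We claim that $\L_d=\L+v_3\Pi v_3$ is coercive. Suppose that $G=(\beta+\beta'v_3+y\cdot\chi)\M$ and $v_3G\perp W$. Testing with $\M$ and $v_3\M$ gives $\beta'=\beta=0$, and testing with $\hat\chi\M$ gives $\mathsf Dy=0$. So $\Pi v_3$ is injective on $\N$. Hence $|\P F|_2\le C(|\Pi(v_3F)|_2+|F^\perp|_2)$, and
\[
(\L_dF,F)\ge c_0|F^\perp|_\nu^2+|\Pi(v_3F)|_2^2\ge c|F|_\nu^2 .
\]
For small $\sigma$, testing \eqref{damped} with $e^{2\sigma\xi}F$ therefore gives
\begin{equation}\label{L2M}
\int_0^\infty e^{2\sigma\xi}|F|_\nu^2\d\xi\le C|g-h|_\nu^2+C\int_0^\infty e^{2\sigma\xi}|S+v_3z_*|_2^2\d\xi .
\end{equation}
The same estimate holds uniformly when $\L_d$ is replaced by $(1-\lambda)\nu+\lambda\L_d$ with $0\le\lambda\le1$. For $\lambda=0$ the problem is solved by integration in $\xi$, and $\L_d-\nu$ is bounded for $|\cdot|_2$. By the method of continuity, \eqref{damped} has a unique solution.

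\emph{Step 3: removing the damping.} Applying $\Pi$ to \eqref{damped} gives
\[
z'+(J^*+\Pi v_3)z=0\qquad\text{in }W .
\]
Since $z\in L^2$, the vector $z(0)$ lies in the stable subspace $W_s$ of this equation. The reflection $v_3\mapsto-v_3$ fixes $\chi$ and changes the sign of $\hat\chi$. So it preserves $W$ and anticommutes with $J^*+\Pi v_3$. The spectrum of this operator is thus symmetric about $0$, with multiplicities, and $\dim W_s\le4$.

The map $h\mapsto z(0)$ from $\N_e$ to $W_s$ is affine. Its linear part is injective: if $S=0$, $g=0$ and $z(0)=0$, then $z\equiv0$, and Step 1 gives $h=0$. As $\dim\N_e=4$, the map is bijective. Choose $h$ with $z(0)=0$. Then $z\equiv0$, and $F$ solves \eqref{Milne}. The constant term of the affine map is bounded, by \eqref{L2M} and $|z(0)|\le C\|z\|_{L^2}$. Hence $h$ and the left side of \eqref{L2M} are bounded.

\emph{Step 4: pointwise bound.} Take $\sigma$ so small that $\sigma|v_3|\le\nu/2$. Integrate $v_3\p_\xi F+\nu F=S+KF$ from $0$ when $v_3>0$, and from $\infty$ when $v_3<0$. This gives
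\[
e^{\sigma\xi}|F(\xi,v)|\le Cw_m^{-1}+\int_0^\infty\frac1{|v_3|}\exp\Big(-\frac{\nu|\xi-\xi'|}{2|v_3|}\Big)\,e^{\sigma\xi'}|KF(\xi',v)|\d\xi' .
\]
Let $\Phi(v)=\sup_\xi e^{\sigma\xi}|F(\xi,v)|$. Estimate the integral first by Cauchy--Schwarz, using \eqref{Grad2} and \eqref{L2M}, and then by the supremum of $e^{\sigma\xi'}|KF|$. We get
\[
\Phi\le C(1+|v_3|^{-1/2})\sqrt\M,\qquad\Phi\le C\big(w_m^{-1}+\l v\r^{-1}K^+\Phi\big).
\]
Inserting the first bound into the second and using \eqref{Grad2} gives $\Phi\le C\sqrt\M$. By \eqref{tail}, $\Phi\le Cw_m^{-1}$.

\subsection*{Dependence on the parameters}

The weights $w_m$ and the condition of being microscopic do not depend on $(t,x)$, and $\L=-Q(\M,\cdot)$ is linear in $\M$. So the difference of the solutions $F,\tilde F$ at two parameter values solves a problem of the same type, with source $S-\tilde S+Q(\M-\tilde\M,\tilde F)$. The estimates just proved, with Lemma \ref{LemGain}, give first continuity and then convergence of difference quotients.

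A first derivative $\p F$ solves the problem with source $\p S+Q(\p\M,F)$. In case (ii) its boundary datum is $\p g-\alpha_0\,\p\M-\alpha\cdot\p(\chi\M)$ and its constants are $(\p\alpha_0,\p\alpha)$. Each differentiation costs one power of $\l v\r$ and halves $\sigma$. Induction on the order completes the proof. \qed

\end{document}
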